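# Master spaces for stable pairs and for algebraic stacks

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this paper is to construct a master space for every linear variation of stability on an algebraic stack, to decide when it is proper and when its natural line bundle is ample, and to obtain projective master spaces for stable pairs on arbitrary projective schemes.

Okonek, Schmitt and Teleman [OST] study triples $(\mathcal E,\varepsilon,\varphi)$ on a smooth complex projective variety. Here $\mathcal E$ is torsion free, $\varepsilon$ orients its determinant, and $\varphi$ maps $\mathcal E$ to a fixed torsion free sheaf $\mathcal E_0$. Their main result [OST, Theorems 2.6.2 and 2.8.1] is that the semistable triples have a projective moduli space with a $\mathbb C^*$-action. For a suitable polarization, any two given moduli spaces of framed modules [HL1] are quotients of it. We extend this in two directions.

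1. *Arbitrary moduli problems* (Theorem 1.3.1). Let $L_t$ be an affine family of $\mathbb Q$-line bundles on a stack of finite type, indexed by an $n$-simplex. Suppose that the semistable loci are open, cover the stack, and have moduli spaces $M_t$. Then the semistable oriented objects have a moduli space $M$, on which an $n$-dimensional torus $T$ acts with quotients $M_t$. The space $M$ is proper if and only if all $M_t$ are proper, and this holds if and only if the fixed locus $M^T$ is proper. In that case the same equivalences hold for the ampleness of the natural line bundles. No global GIT presentation is assumed, and the characteristic is arbitrary. Projectivity of all $M_t$ alone does not make $M$ projective (Example 1.5.1).

2. *Arbitrary pairs* (Theorem 2.1.2). A projective master space for oriented pairs exists on every projective scheme, in any characteristic, and in families. The sheaves may have support of any positive dimension, and $\mathcal E_0$ may be any coherent sheaf which is flat over the base. In particular, framings along a divisor are allowed. One polarization yields the moduli spaces for all polynomial parameters.

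Master spaces for a given GIT problem are due to Thaddeus [Th]. The later constructions of Schmitt [Sch] for framed Hitchin pairs, of Mochizuki [Mo] for parabolic pairs, and of Greb, Ross and Toma [GRT] for changes of polarization also rest on GIT. Kiem and Li [KL], and after them Kuhn and Tanaka [KT], dispense with GIT for particular wall-crossings. For normal varieties, Hu and Keel [HK] and Barban, Romano, Solá Conde and Urbinati [BRSU] realize birational maps by torus actions, assuming finite generation of a global ring of sections. We make no such assumption.

Closest to our ampleness criterion is a lemma of Mizuno and Yoshida [MY, Lemma 1.16]. It treats one wall over $\mathbb C$ and assumes ampleness on one side and nefness on the other. Their projectivity theorem, combined with our result, gives projective master spaces for Bridgeland stability (Corollary 1.6.2).

The first section contains the general theorem. By [OST, Theorem 1.4.1], an oriented object of a GIT problem is semistable when it is semistable for some value of the parameter, and we adopt this as a definition. The key step is to attach to each object over a discretely valued field a concave function on its polytope of parameters. The maximum of this function selects the limit in the master space, and the distance from the maximum bounds the order of vanishing of semi-invariants. The idea that semistable models minimize a height is taken from GIT, see [WX].

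The second section applies the theorem to pairs. For each parameter we construct a quasi-projective moduli space by the method of Álvarez-Cónsul and King [AK]. Properness and ampleness are then checked on the fixed locus.

### Conventions

The base $S$ is the spectrum of a finitely generated algebra over a field or over $\mathbb Z$. Stacks are algebraic, quasi-separated and, unless stated otherwise, of finite type over $S$. Points are geometric points unless a ring of definition is named. We write $R$ for a discrete valuation ring over $S$ and $K$ for its fraction field. An *extension* of $R$ is a discrete valuation ring dominating it.

Line bundles are written additively. A *section* of a $\mathbb Q$-line bundle $L$ is a section of some positive multiple $qL$, and its order of vanishing is divided by $q$. Polytopes are rational, and we consider only their rational points unless stated otherwise.

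## 1. A theorem on algebraic stacks

### 1.1. Background on moduli spaces

We call a morphism $\pi\colon\mathcal U\to U$ to an algebraic space a *moduli space* if, étale locally on $U$, it has the form $[\operatorname{Spec}A/\mathrm{GL}_N]\to\operatorname{Spec}A^{\mathrm{GL}_N}$. This covers GIT quotients in any characteristic, and good moduli spaces of stacks with affine diagonal [AHR, Theorem 6.1].

A *degeneration* of $x\in\mathcal U(k)$ is a morphism $f\colon[\mathbb A^1_k/\mathbb G_m]\to\mathcal U$ with $f(1)\cong x$. It factors through every open substack containing its *limit* $f(0)$. We use the following standard facts.

- **(M1)** $U$ is of finite type, and $\pi$ is surjective, universally closed, and universal for morphisms to algebraic spaces ([Se], [Al], [AHR, Theorem 3.12]).
- **(M2)** If $\operatorname{Spec}\mathcal A\to\mathcal U$ is affine and of finite type, then $\pi_*\mathcal A$ is finitely generated, and $\operatorname{Spec}\pi_*\mathcal A$ is a moduli space for $\operatorname{Spec}\mathcal A$ [Se].
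- **(M3)** Every degeneration lies in a fibre of $\pi$. Every geometric fibre has exactly one closed point, and each point of the fibre degenerates to it ([Se], [Ke, Theorem 1.4]).
- **(M4)** If $x\in\mathcal U(K)$ and $y\in U(R)$ extends $\pi(x)$, then, after an extension of $R$, there is an $R$-point of $\mathcal U$ which extends $x$ and lifts $y$ [AHH, Theorem A.8].

Let $L$ be a line bundle and $f$ a degeneration. Over $\mathbb A^1\setminus\{0\}$, the bundle $f^*L$ has a non-zero invariant section, unique up to a scalar. Its order at $0$ is the *weight* $w(f,L)$, which we extend linearly to $\mathbb Q$-line bundles. Following [Ha] and [He], we call $x$ *$L$-semistable in $\mathcal U$* if $w(f,L)\ge0$ for all degenerations $f$ of $x$ in $\mathcal U$.

The next lemma is the relative Hilbert–Mumford criterion; compare [MY, §1.3].

**Lemma 1.1.1.** *Let $\pi\colon\mathcal U\to U$ be a moduli space and $L$ a $\mathbb Q$-line bundle on $\mathcal U$.*

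i) *Let $V$ be an affine étale neighbourhood of $\pi(x)$. Then $x$ is $L$-semistable if and only if some section of $L$ over $\mathcal U_V=\mathcal U\times_UV$ does not vanish at $x$.*

ii) *The semistable locus is open. It has a moduli space, projective over $U$, on which $L$ descends to a relatively ample $\mathbb Q$-line bundle.*

*Proof.* We may assume that $L$ is a line bundle. Degenerations of $x$ lift to $\mathcal U_V$ by (M3). If $s(x)\ne0$, then $w(f,L)=\operatorname{ord}_0f^*s\ge0$.

Suppose that all sections vanish at $x$. In the total space of $-L$ over $\mathcal U_V$, a non-zero vector over $x$ and the zero vector over $x$ then have the same image in the moduli space. The closed point of this fibre lies in the zero section, and the non-zero vector degenerates to it. This gives a degeneration $f$ of $x$ with $w(f,-L)>0$, proving i).

By (M2), the moduli spaces of the loci $\{s\neq0\}$ are the standard affine charts of $\operatorname{Proj}\bigoplus_{q\ge0}\pi_*(qL)$. This proves ii). ∎

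### 1.2. Linear variations of stability

Fix a stack $\mathcal X$, a $\mathbb Q$-line bundle $L$, and line bundles $N_0,\dots,N_n$. Put
$$\Delta=\Big\{t\in\mathbb Q_{\ge0}^{n+1}:\sum t_i=1\Big\},\qquad L_t=L+\sum t_iN_i .$$
We call these data a *linear variation of stability* if the following conditions hold.

- **(V1)** For each $t\in\Delta$, the $L_t$-semistable points form an open substack $\mathcal X_t$, which has a moduli space $\pi_t\colon\mathcal X_t\to M_t$.
- **(V2)** The $\mathcal X_t$ cover $\mathcal X$.

We assume this in 1.2–1.5. By Lemma 1.1.1, $L_t$ descends to $M_t$. For a point $x$, put $\Delta(x)=\{t:x\in\mathcal X_t\}$.

Let $\mathcal H=-\mathcal H$ be a finite set of rational affine functions on $\Delta$ which contains the coordinates. We say that $u$ is *near* $t$ if $\alpha(t)>0$ implies $\alpha(u)>0$ for all $\alpha\in\mathcal H$. The points near $t$ form a neighbourhood of $t$. Every segment has a finite subdivision in which, of any two consecutive points, one is near the other.

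**Proposition 1.2.1.** *The set $\mathcal H$ can be chosen so that the following holds.*

i) *Each $\Delta(x)$ is a polytope defined by some of the inequalities $\alpha\ge0$, $\alpha\in\mathcal H$. In particular, there are only finitely many different $\mathcal X_t$.*

ii) *If $u$ is near $t$, then $\mathcal X_u$ is the locus of $(L_u-L_t)$-semistable points in $\mathcal X_t$. In particular, there is a projective morphism $M_u\to M_t$.*

*Proof.* Cover $\mathcal X$ by finitely many of the $\mathcal X_t$, and call them $\mathcal U_j$. For $x\in\mathcal U_j$, let $\Delta_j(x)$ be the set of $t$ for which $x$ is $L_t$-semistable in $\mathcal U_j$. Every degeneration lies in some $\mathcal U_j$, so
$$\Delta(x)=\bigcap_{j:\,x\in\mathcal U_j}\Delta_j(x).$$

Cover the moduli space of $\mathcal U_j$ by finitely many affine étale charts $V$, and choose $q>0$ such that $qL$ is a line bundle. By (M2), the $\mathbb N^{n+1}$-graded ring of sections of the bundles $q(L+N_i)$ over $(\mathcal U_j)_V$ has finitely many homogeneous generators. By Lemma 1.1.1, $\Delta_j(x)$ is the intersection of $\Delta$ with the cone spanned by the degrees of those generators which do not vanish at $x$. (These are the orbit cones of [BH].) So only finitely many polytopes $\Delta_j(x)$ occur. Let $\mathcal H$ contain defining functions for all of them. This proves i).

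Let $u$ be near $t$. By i), $\mathcal X_u\subset\mathcal X_t$. All degenerations in $\mathcal X_t$ have $L_t$-weight zero, so the points of $\mathcal X_u$ are $(L_u-L_t)$-semistable there.

Conversely, let $x\in\mathcal X_t\setminus\mathcal X_u$, and choose $j$ with $x\in\mathcal U_j$ and $u\notin\Delta_j(x)$. Some $\alpha\in\mathcal H$ is non-negative on $\Delta_j(x)$ and satisfies $\alpha(u)<0=\alpha(t)$. Hence $\Delta_j(x)$ misses the half-open segment $(t,u]$.

Choose a section $s$ of $L_t$ over a chart $(\mathcal U_j)_V$ with $s(x)\ne0$, and put $\mathcal W=\{s\neq0\}$. Every section of $L_u$ over $\mathcal W$ vanishes at $x$. Otherwise its product with a high power of $s$ would extend to $(\mathcal U_j)_V$ and give a point of $\Delta_j(x)\cap(t,u]$. Since $\mathcal W$ has an affine moduli space, Lemma 1.1.1 yields a degeneration $f$ of $x$ in $\mathcal W$ with
$$w(f,L_u)<0=w(f,L_t).$$

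It remains to show that $f(0)\in\mathcal X_t$. If $f(0)\in\mathcal U_i$, then $f$ lies in $\mathcal U_i$. There a local section of $L_t$ which does not vanish at $x$ does not vanish at $f(0)$ either, because $w(f,L_t)=0$. Thus $t\in\Delta_i(f(0))$ for all such $i$. ∎

### 1.3. Oriented objects and their master space

Let $\mathcal P=\operatorname{Proj}\operatorname{Sym}(N_0\oplus\dots\oplus N_n)\to\mathcal X$ and $\mathcal L=L+\mathcal O(1)$. The homogeneous coordinate $\varepsilon_i$ is a section of $\mathcal O(1)-N_i$. The torus $T=\mathbb G_m^{n+1}/\mathbb G_m$ acts by scaling these coordinates. We call a point $p=(x,\varepsilon)$ of $\mathcal P$ an *oriented object*, and put
$$\mathcal P_t=\{(x,\varepsilon):x\in\mathcal X_t,\ \varepsilon_i\ne0\text{ whenever }t_i>0\},\qquad \mathcal P^{ss}=\bigcup_{t\in\Delta}\mathcal P_t .$$
The set $\Delta(p)=\{t:p\in\mathcal P_t\}$ is the intersection of $\Delta(x)$ with a face of $\Delta$.

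On $\mathcal P_t$, the section $\varepsilon^t=\prod\varepsilon_i^{t_i}$ identifies $L_t$ with $\mathcal L$. For any rational $t$ with $\sum t_i=1$, let $\mathcal L(t)$ be the $T$-linearization of $\mathcal L$ for which $\varepsilon^t$ is invariant. These are the twists of one linearization by the rational characters of $T$.

**Theorem 1.3.1.** *For every linear variation of stability the following holds.*

i) *The stack $\mathcal P^{ss}$ has a moduli space $M$, to which $\mathcal L$ and the $T$-action descend. Each $\mathcal P_t$ is the preimage of an invariant open subspace $U_t\subset M$ with good quotient $U_t/\!\!/T=M_t$. The fixed locus $M^T$ is a finite disjoint union of closed subspaces $F_t\subset M_t$.*

ii) *The following are equivalent: $M$ is separated; all $M_t$ are separated; $M^T$ is separated. The same is true with "proper" in place of "separated".*

iii) *If $M$ is proper, then the following are equivalent:*

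- (a) *$\mathcal L$ is ample on $M$;*
- (b) *$L_t$ is ample on $M_t$ for every $t$;*
- (c) *$L_t$ is ample on $F_t$ for every $t$, that is, $\mathcal L$ is ample on $M^T$.*

*In this case $M$ is a projective scheme. Its $\mathcal L(t)$-semistable locus is $U_t$ for $t\in\Delta$ and is empty otherwise. The polarized GIT quotient for $t\in\Delta$ is $(M_t,L_t)$.*

We prove i) here, and ii) and iii) in 1.5. The morphism $\mathcal P_t\to\mathcal X_t$ is affine. By (M2), $\mathcal P_t$ has the moduli space
$$U_t=\operatorname{Spec}_{M_t}\bigoplus_b\mathcal A_b,\qquad \mathcal A_b=\pi_{t*}\Big(\sum b_iN_i\Big).$$
Here $b\in\mathbb Z^{n+1}$ satisfies $\sum b_i=0$, and $b_i\ge0$ whenever $t_i=0$. A local section $s$ of $\mathcal A_b$ defines the function $s\varepsilon^b$ on $\mathcal P_t$, which we say has weight $b$. Clearly $U_t/\!\!/T=M_t$.

The fixed locus $F_t=U_t^T$ is cut out by the functions of non-zero weight. It maps isomorphically onto the closed subspace of $M_t$ with ideal $\sum_{b\neq0}\mathcal A_b\mathcal A_{-b}$.

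**Lemma 1.3.2.** *Let $p\in\mathcal P_t$.*

i) *A point $u$ near $t$ lies in $\Delta(p)$ if and only if some local function, whose weight is a positive multiple of $u-t$, does not vanish at $p$.*

ii) *The image of $p$ in $U_t$ is fixed if and only if $\Delta(p)=\{t\}$.*

iii) *If $t$ is a vertex of $\Delta(p)$, then the image of $p$ in $M_t$ lies in $F_t$.*

*Proof.* For a weight $b$ as in i), $s\varepsilon^b$ is non-zero at $p=(x,\varepsilon)$ exactly when $s(x)\neq0$ and $\varepsilon_i\ne0$ for all $i$ with $u_i>0$. So i) follows from Proposition 1.2.1 and Lemma 1.1.1, and it implies ii).

If the image of $p$ in $M_t$ is not in $F_t$, then functions of some weights $b$ and $-b$, with $b\ne0$, do not vanish at $p$. Hence $t\pm\tau b\in\Delta(p)$ for small $\tau>0$, and $t$ is not a vertex. ∎

*Proof of Theorem 1.3.1 i).* Suppose that $p$ degenerates to $p'\in\mathcal P^{ss}$. By openness, $\emptyset\ne\Delta(p')\subset\Delta(p)$. For $t\in\Delta(p')$, the two points have the same image in $U_t$, so the two polytopes agree near $t$ by Lemma 1.3.2. Thus the polytope $\Delta(p')$ is open in $\Delta(p)$, and therefore equal to it.

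By (M3), $\Delta(p)$ is constant on the fibres of $\mathcal P_t\to U_t$. This map is closed, so $\mathcal P_t\cap\mathcal P_u$ is the preimage of an open subspace of $U_t$, for all $t$ and $u$. By uniqueness of moduli spaces, the finitely many different $U_t$ glue equivariantly to a moduli space $M$ of $\mathcal P^{ss}$.

The bundle $\mathcal L$ descends, since on $\mathcal P_t$ it is pulled back from $M_t$. The $F_t=M^T\cap U_t$ are open in $M^T$, and they are disjoint by Lemma 1.3.2 ii). ∎

### 1.4. Heights

Let $x\in\mathcal X(K)$. A *model* of $x$ is a point $\xi\in\mathcal X(R)$ together with an isomorphism $\xi_K\cong x$. We write $\Delta(\xi)\subset\Delta(x)$ for the polytope of its special point. It is non-empty by (V2).

**Lemma 1.4.1.** *The number of extensions of $\pi_t(x)$ to an $R$-point of $M_t$ is independent of $t\in\Delta(x)$.*

*Proof.* By subdividing a segment, it suffices to compare $t$ with a point $u\in\Delta(x)$ near $t$. Apply the valuative criterion to the projective morphism $M_u\to M_t$. ∎

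For the rest of 1.4, assume that all $M_t$ are separated and that $x$ has a model. By Lemma 1.4.1 and (M4), we may extend $R$ so that $x$ has a model in each of the finitely many $\mathcal X_t$ with $t\in\Delta(x)$. We may also take $R$ strictly henselian, so that its points lift to étale charts.

Choose a basis $e_i$ of $x^*(L+N_i)$ for each $i$. A model $\xi$ gives lattices in these lines, and hence an affine function
$$a_\xi(t)=\sum t_i\operatorname{ord}_\xi e_i .$$
For two models $\xi,\eta$ and any non-zero section $s$ of $x^*L_t$ we have
$$a_\xi(t)-a_\eta(t)=\operatorname{ord}_\xi s-\operatorname{ord}_\eta s.\tag{1}$$

Two models in $\mathcal X_t$ induce the same $R$-point of $M_t$, and $L_t$ descends to $M_t$. Thus the *height*
$$h(t)=a_\xi(t),\qquad \xi\text{ any model in }\mathcal X_t,$$
is well defined on $\Delta(x)$. It is affine on each of the finitely many polytopes $\Delta(\xi)$, and these cover $\Delta(x)$.

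**Proposition 1.4.2.** *The height is concave. Every model $\xi$ satisfies $a_\xi\ge h$ on $\Delta(x)$, with equality exactly on $\Delta(\xi)$.*

*Proof.* First let $t\in\Delta(\xi)$, and let $u\in\Delta(x)$ be near $t$. Choose a model $\eta$ in $\mathcal X_u\subset\mathcal X_t$. The models $\xi$ and $\eta$ induce the same $R$-point of $M_t$, which we lift to an affine étale chart $V$. By Lemma 1.1.1, there is a section $s$ of $L_u$ over $(\mathcal X_t)_V$ with $\operatorname{ord}_\eta s=0$. By (1),
$$a_\xi(u)-h(u)=\operatorname{ord}_\xi s\ge0 .$$
If equality holds, then $s$ does not vanish at the special point of $\xi$, so $u\in\Delta(\xi)$ by Proposition 1.2.1. This proves the second assertion near $\Delta(\xi)$.

On any segment, $h$ is piecewise affine. By what we have just shown, it has at every point a local affine majorant which touches it there. So $h$ is concave.

The convex function $a_\xi-h$ has the local minimum $0$ at each $t\in\Delta(\xi)$, and is therefore non-negative. If it vanishes at $u$, then it vanishes on $[t,u]$. By the local statement, the last point of $[t,u]$ which lies in $\Delta(\xi)$ must be $u$. ∎

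Now let $p=(x,\varepsilon)\in\mathcal P^{ss}(K)$. Choose a basis $e$ of $p^*\mathcal L$, and normalize the $e_i$ by $\varepsilon_ie_i=e$ whenever $\varepsilon_i\neq0$.

**Corollary 1.4.3.** *If $\zeta\in\mathcal P^{ss}(R)$ extends $p$, then $\operatorname{ord}_\zeta e=\max_{\Delta(p)}h$. Moreover, $\zeta$ lies in $\mathcal P_t$ exactly when $t\in\Delta(p)$ attains this maximum.*

*Proof.* Let $\xi$ be the underlying model of $x$. For $t\in\Delta(p)$,
$$\operatorname{ord}_\zeta e-h(t)=\big(a_\xi(t)-h(t)\big)+\sum_{t_i>0} t_i\operatorname{ord}_\zeta\varepsilon_i .$$
Both terms on the right are non-negative. They both vanish exactly when $\zeta$ lies in $\mathcal P_t$, and this happens for some $t$. ∎

### 1.5. Proof of Theorem 1.3.1 ii) and iii)

*Proof of ii).* We use the valuative criteria, allowing extensions of $R$. If $M$ is separated (proper), so is its closed subspace $M^T$.

Suppose that $M^T$ is separated (proper). After an extension, a $K$-point of $M_t$ lifts to some $x\in\mathcal X_t(K)$. Let $v$ be a vertex of $\Delta(x)$. Lemma 1.3.2 iii), applied to an orientation with all $\varepsilon_i\ne0$, shows that $\pi_v(x)$ lies in $F_v$. Since $F_v$ is closed in $M_v$, the point $\pi_v(x)$ has at most one extension over $R$ (exactly one, after extending $R$). By Lemma 1.4.1, the same holds for $\pi_t(x)$. So $M_t$ is separated (proper).

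Suppose that all $M_t$ are separated, and take two $R$-points of $M$ which agree over $K$. By (M4), they lift after an extension to two $R$-points of $\mathcal P^{ss}$ with the same generic point. By Corollary 1.4.3, these lie in a common $\mathcal P_t$. The space $U_t$ is affine over $M_t$, hence separated. So the two points agree.

Suppose finally that all $M_t$ are proper, and let $p=(x,\varepsilon)\in\mathcal P^{ss}(K)$. After an extension $x$ has a model, so 1.4 applies. Let $t$ maximize $h$ on $\Delta(p)$. The point $\pi_t(x)$ extends to an $R$-point of $M_t$, which we lift to an affine étale chart $V$. To extend the image of $p$ to an $R$-point of $U_t$, we must show that $\psi(p)\in R$ for every function $\psi=s\varepsilon^b$ over $V$.

We may assume $b\ne0$ and $\psi(p)\neq0$. For small $\tau>0$, the point $u=t+\tau b$ is near $t$ and lies in $\Delta(p)$. Choose a model $\eta$ in $\mathcal X_u\subset\mathcal X_t$. It induces the same $R$-point of $M_t$, so $\operatorname{ord}_\eta s\ge0$. Since $s(x)=\psi(p)\prod e_i^{b_i}$, we obtain
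$$\operatorname{ord}\psi(p)=\operatorname{ord}_\eta s-\sum b_i\operatorname{ord}_\eta e_i=\operatorname{ord}_\eta s+\frac{h(t)-h(u)}\tau\ge0 .$$
Thus $M$ is proper. ∎

*Proof of iii).* Clearly (b) implies (c).

Assume (c). Ampleness can be tested on the geometric fibres $M_k$. By the Nakai–Moishezon criterion for algebraic spaces [Ko, Theorem 3.11], we must show that $(\mathcal L^q\cdot Z)>0$ for each integral closed subspace $Z\subset M_k$ of dimension $q$. We use induction on $q$, the case $q=0$ being trivial.

The flat limit of $Z$ under a one-parameter subgroup of $T$ has the same dimension and degree as $Z$. It is invariant under this subgroup and under every subtorus preserving $Z$. Taking $n$ such limits and passing to components, we may assume that $Z$ is invariant. By (c), we may also assume that $Z\not\subset M^T$.

Let $t$ be a vertex of the polytope of the generic point of $Z$. By Lemma 1.3.2 iii), the reduced closure $F$ of the image of $Z\cap U_t$ in $(M_t)_k$ lies in $(F_t)_k$. So $L_t$ has a non-zero section $s$ on $F$. Then $\sigma=s\varepsilon^t$ is a non-zero semi-invariant section of $\mathcal L$ on $Z\cap U_t$.

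Consider a morphism $\operatorname{Spec}R\to Z$ which sends the generic point to the generic point and the closed point outside $U_t$. After an extension, lift it to $\zeta\in\mathcal P^{ss}(R)$, with generic point $p=(x,\varepsilon)$. Let $\eta$ be a model of $x$ in $\mathcal X_t$. Its image in $(M_t)_k$ lies in the closed subspace $F$, so $\operatorname{ord}_\eta s\ge0$. Corollary 1.4.3 gives
$$\operatorname{ord}_\zeta\sigma=\operatorname{ord}_\eta s+\max_{\Delta(p)}h-h(t)>0 .$$

Hence $\sigma$ extends to the normalization of $Z$ and vanishes over $Z\setminus U_t$. This set is not empty. Otherwise $Z\to(M_t)_k$ would be affine and proper, hence finite, and $T$ would act trivially on $Z$. So the divisor of $\sigma$ pushes forward to a non-zero effective cycle $D$ of dimension $q-1$. By induction,
$$(\mathcal L^q\cdot Z)=(\mathcal L^{q-1}\cdot D)>0 .$$
This proves (a).

Assume (a). A point $y\in M$ is $\mathcal L(t)$-semistable exactly when $0$ lies in the convex hull of the weights at the fixed points of $\overline{Ty}$. On $F_u$ this weight is $u-t$, up to a universal sign.

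If $F_u$ meets $\overline{Ty}$, then $y\in U_u$, that is, $u\in\Delta(y)$. Conversely, let $u$ be a vertex of $\Delta(y)$. By Lemma 1.3.2 iii), the fibre of $U_u\to M_u$ through $y$ contains a fixed point. It is the unique closed orbit in that fibre, so it lies in $\overline{Ty}$.

Therefore $y$ is $\mathcal L(t)$-semistable exactly when $t\in\Delta(y)$. The GIT quotient is $U_t/\!\!/T=M_t$, and $\mathcal L(t)$ descends to $L_t$, which is thus ample. This proves (b) and the last assertion. ∎

**Example 1.5.1.** In iii), it is not enough to assume that the $M_t$ are projective. Take two copies $Y_1,Y_2$ of $\mathbb P^1\times\mathbb P^1$ over $\mathbb C$, with $\mathbb G_m$ acting on the second factor. Attach $Y_2$ to $Y_1$ along $\mathbb P^1\times\{0,\infty\}$, using the identity over $0$ and a double cover over $\infty$. The result is a proper scheme $Y$ with an equivariant map $[z_0:z_1]\colon Y\to\mathbb P^1$.

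On $\mathcal X=[Y/\mathbb G_m]$, put $L=0$, and let $N_i$ be the pullback of $\mathcal O(1)$, linearized so that $z_i$ is invariant. Then $\mathcal X_t=\{z_0^{t_0}z_1^{t_1}\ne0\}$. Its moduli space is $\mathbb P^1$ at the two ends of $\Delta$, and $\mathbb P^1\sqcup\mathbb P^1$ in between. The formula for $U_t$ gives $M=Y$.

Suppose that a line bundle on $Y$ has degree $a$ on the fibre over $0$. Its degree on the fibre over $\infty$ is $a$ when computed on $Y_1$, and $a/2$ when computed on $Y_2$. So $a=0$, and $M$ is not projective.

### 1.6. Variations which are given locally

Often one knows semistability to be a Hilbert–Mumford condition only near each wall. This suffices.

**Proposition 1.6.1.** *Let $\mathcal Y$ be a stack locally of finite type, with bundles $L_t$ as in 1.2. For $t\in\Delta$, let $\mathcal Y_t\subset\mathcal Y$ be an open substack of finite type which has a moduli space. Suppose that, for some finite set $\mathcal H$, the stack $\mathcal Y_u$ is the $L_u$-semistable locus of $\mathcal Y_t$ whenever $u$ is near $t$. Then there is a linear variation of stability with $(\mathcal X_t,L_t)\cong(\mathcal Y_t,L_t)$ for all $t$.*

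*Proof.* Taking $u=t$ shows that $L_t$ descends to the moduli space of $\mathcal Y_t$. For $y\in\mathcal Y_t$, let $C_t(y)$ be the set of $u$ for which $y$ is $L_u$-semistable in $\mathcal Y_t$. It is the intersection of $\Delta$ with a convex cone with apex $t$.

The set $D(y)=\{t:y\in\mathcal Y_t\}$ is a closed union of cells of $\mathcal H$, and it agrees with $C_t(y)$ near each of its points $t$. The corresponding real polyhedral set is thus locally convex. By the Tietze–Nakajima theorem, its connected components are convex.

Glue $\mathcal Y_t$ to $\mathcal Y_u$ along the open substack $\bigcap_{v\in[t,u]}\mathcal Y_v$. Convexity of the components gives the cocycle condition. We obtain a stack $\mathcal X$ of finite type, whose points are pairs $(y,D)$ with $D$ a component of $D(y)$. Every degeneration in $\mathcal X$ lies in one of the $\mathcal Y_t$. Hence $(y,D)$ is $L_u$-semistable exactly when $u\in\bigcap_{t\in D}C_t(y)$. This intersection is $D$, since a polytope is the intersection of its tangent cones. ∎

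**Corollary 1.6.2.** *Let $X$ be a complex projective scheme and $v$ a numerical class. Let $(\sigma_t)$ be a continuous family of Bridgeland stability conditions in the distinguished component $\operatorname{Stab}^\dagger(X)$ of [MY], indexed by the real $n$-simplex. Suppose that the central charges are $Z_t=\sum t_iZ_i$, with $Z_i$ rational and $Z_i(v)=\sqrt{-1}$. Then the moduli spaces $M_{\sigma_t}(v)$, $t\in\Delta$, are the GIT quotients of one polarized projective scheme by an $n$-dimensional torus.*

*Proof.* Put $L=0$. Choose $q>0$ and classes $\kappa_i$ of perfect complexes with $\chi(\kappa_i,-)=q\operatorname{Re}Z_i$, and let $N_i$ be their determinant line bundles. We use three results of [MY] about the stacks $\mathcal Y_t$ of $\sigma_t$-semistable objects of class $v$ and phase $1/2$.

- They are open substacks of finite type in the stack of complexes, with affine diagonal and proper good moduli spaces (§1.2).
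- Each real $t$ has a neighbourhood in which $\mathcal Y_u$ depends only on the signs of finitely many functions $\operatorname{Re}Z_u(w)$. For rational $u$ in it, $\mathcal Y_u$ is the $L_u$-semistable locus of $\mathcal Y_t$ (Remark 2.4 and Lemma 2.6).
- The descent of $L_t$ is a positive multiple of the Bayer–Macrì class, which is ample (Proposition 2.7 and Theorem A; see also [NTT]).

By compactness, finitely many functions $\operatorname{Re}Z_u(w)$ suffice on the whole simplex, and we let $\mathcal H$ contain them. If $u$ is near $t$, then moving $u$ towards $t$ changes neither its cell nor the $L_u$-semistable locus of $\mathcal Y_t$. So Proposition 1.6.1 and Theorem 1.3.1 apply. ∎

## 2. Master spaces for oriented pairs

Let $X\subset\mathbb P^\nu_S$ be a closed subscheme, and let $\mathcal E_0$ be a coherent sheaf on $X$ which is flat over $S$. Fix a Hilbert polynomial $P$ with leading term $rz^d/d!$, where $d,r\ge1$. For a sheaf $\mathcal F$ of dimension at most $d$ on a geometric fibre, let $r(\mathcal F)/d!$ be the coefficient of $z^d$ in its Hilbert polynomial $P_{\mathcal F}$. Polynomials are ordered by their values at large arguments. Let $\mathfrak G$ be the set of rational polynomials with leading term $z^d/d!$.

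### 2.1. Pairs and orientations

A *pair* consists of a sheaf $\mathcal E$ with Hilbert polynomial $P$ and a homomorphism $\varphi\colon\mathcal E\to\mathcal E_0$, possibly zero. Families are flat, and isomorphisms commute with $\varphi$. Since $\mathcal E_0$ is flat, the stack of pairs is affine over the stack of coherent sheaves.

For $\gamma\in\mathfrak G$, put $\Pi_\gamma(\mathcal F)=P_{\mathcal F}-r(\mathcal F)\gamma$. A pair is *$\gamma$-semistable* if

- **(S1)** $\Pi_\gamma(\mathcal F)\le0$ for all subsheaves $\mathcal F\subset\ker\varphi$;
- **(S2)** $\Pi_\gamma(\mathcal G)\ge0$ for all quotients $\mathcal G$ of $\mathcal E$.

For $\delta=P-r\gamma>0$, these are the inequalities defining $\delta$-semistability in [HL1]. For $\gamma=P/r$, they say that $\mathcal E$ is semistable.

Let $\gamma_+$ be the least value of $P_{\mathcal G}/r(\mathcal G)$ on the $d$-dimensional quotients of $\mathcal E$. If $\ker\varphi$ is pure of dimension $d$, let $\gamma_-$ be the greatest value of $P_{\mathcal F}/r(\mathcal F)$ on its non-zero subsheaves. Put $\gamma_-=-\infty$ if $\ker\varphi=0$, and $\gamma_-=+\infty$ in the remaining case. Then $\gamma$-semistability means
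$$\gamma_-\le\gamma\le\gamma_+ .$$
Let $\mathcal X(\gamma)$ be the stack of $\gamma$-semistable pairs, and put $\mathcal X=\bigcup_\gamma\mathcal X(\gamma)$. We show in 2.2 that these are open substacks of finite type.

Let $\lambda_i$ be the determinant of the cohomology of $\mathcal E(i)$. By Knudsen and Mumford [KM], there are line bundles $\Lambda_0,\dots,\Lambda_{d+1}$ with
$$\lambda_i=\sum_{a=0}^{d+1}\binom ia\Lambda_a ,$$
and $\Lambda_{d+1}$ is the pullback of $\mathcal O(1)$ under the morphism to a projective space given by the Chow form.

An *orientation bundle* is a line bundle $N$ on the stack of pairs such that, for some integer $q>0$, the restriction of $\Lambda_d-qN$ to $\mathcal X$ is pulled back from a projective $S$-scheme. One can always take $N=\Lambda_d$.

An *oriented pair* $(\mathcal E,\varepsilon,\varphi)$ is a pair together with a linear form $\varepsilon$ on the fibre of $N$. It is *semistable* if $\varphi$ is injective, or if $\varepsilon\ne0$ and $\gamma_-\le\gamma_+$.

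**Remark 2.1.1.** Let $X$ be a smooth complex variety of dimension $d$, and let $\mathcal E_0$ be torsion free. The determinant of a family of sheaves differs from the pullback of a chosen Poincaré bundle by a line bundle $N$ on the base. The bundle $\Lambda_d$ is the sum of the restrictions of this determinant to the $q=\deg X$ points of a general linear section. So $\Lambda_d-qN$ comes from finitely many components of $\operatorname{Pic}(X)$, and $N$ is an orientation bundle. For this $N$ we recover the semistable oriented pairs of [OST, §2.1]. Our families record $\varphi$ itself, whereas those of [OST] record a symmetric power of it.

**Theorem 2.1.2.** *Let $N$ be any orientation bundle.*

i) *The stack of semistable oriented pairs has a moduli space $M$, which is a projective $S$-scheme. In particular, $M$ corepresents the functor of families.*

ii) *Each $\mathcal X(\gamma)$ has a projective moduli space $M(\gamma)$, and only finitely many different ones occur. The $\mathbb G_m$-action on $M$ which scales $\varepsilon$ has an ample linearization whose twists by rational characters have precisely the $M(\gamma)$, $\gamma\in\mathfrak G$, as GIT quotients.*

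iii) *The fixed points are the classes of the oriented pairs with $\varepsilon=0$, which form a Quot scheme of $\mathcal E_0$, and the classes of those with $\gamma_-=\gamma_+$.*

In the terminology of [OST], the locus $\varepsilon=0$ is the sink, the locus $\gamma_-=\gamma_+=P/r$ is the source, and the other fixed points are the reductions.

### 2.2. Boundedness and degenerations

**Proposition 2.2.1.** *The pairs with $\gamma_-\le\gamma_+$ form a bounded family, and $\gamma$-semistability is an open condition.*

*Proof.* We use a fibre product, as in [HL1]. On each geometric fibre, $\varphi$ maps into the largest subsheaf $\mathcal D\subset\mathcal E_0$ of dimension at most $d$. The sheaves $\mathcal D$ form a bounded family. So there are fixed integers $a,b$ and epimorphisms
$$\tilde{\mathcal D}=\mathcal O_Y(-a)^{\oplus b}\to\mathcal D,$$
where $Y\subset\mathbb P^\nu$ is a complete intersection of $\nu-d$ hypersurfaces of degree $a$. Let $\mathcal B$ be the kernel, and put $\tilde{\mathcal E}=\mathcal E\times_{\mathcal D}\tilde{\mathcal D}$. There are exact sequences
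$$0\to\ker\varphi\to\tilde{\mathcal E}\to\tilde{\mathcal D},\qquad 0\to\mathcal B\to\tilde{\mathcal E}\to\mathcal E\to0 .$$

Since $\gamma_-\le P/r$, the first sequence shows that $\tilde{\mathcal E}$ is pure and that the slopes of its subsheaves are bounded above. By the second, it has only finitely many possible Hilbert polynomials. Such sheaves are bounded [La1, Theorem 4.4], [La2]. Hence so are their quotients with Hilbert polynomial $P$.

Now consider a family of pairs over a noetherian base. The sheaves and the kernels on its fibres are bounded. If a fibre is not $\gamma$-semistable, this is witnessed by a member of the torsion or Harder–Narasimhan filtration of one of these two sheaves. Such members have finitely many Hilbert polynomials. The condition $\varphi(\mathcal F)=0$ is closed on a relative Quot scheme. So the unstable locus is a finite union of images of proper schemes. ∎

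In particular, the finite values of $\gamma_\pm$ on $\mathcal X$, together with $P/r$, form a finite set $\Gamma\subset\mathfrak G$ with maximum $P/r$. The stack $\mathcal X(\gamma)$ depends only on the position of $\gamma$ relative to $\Gamma$. It is empty for $\gamma>P/r$. For $\gamma<\min\Gamma$, it consists of the injective pairs, and is thus a Quot scheme $\mathfrak Q$ of $\mathcal E_0$.

By the Rees construction $\bigoplus_j\mathcal E^jz^{-j}$, a degeneration $f$ of a pair is a finite descending $\mathbb Z$-filtration $(\mathcal E^j)$ with $\varphi(\mathcal E^1)=0$. Its limit is $\bigoplus_j\mathrm{gr}^j$, where $\mathrm{gr}^j=\mathcal E^j/\mathcal E^{j+1}$. The limiting framing is induced by $\varphi$ on $\mathrm{gr}^0$ and is zero on the other summands. The weights are
$$w(f,\lambda_i)=\sum_jj\,P_{\mathrm{gr}^j}(i),\qquad w(f,\Lambda_d)=\sum_jj\,r(\mathrm{gr}^j).\tag{2}$$

**Lemma 2.2.2.** *The limit of $f$ is $\gamma$-semistable if and only if $(\mathcal E,\varphi)$ is $\gamma$-semistable and $\Pi_\gamma(\mathrm{gr}^j)=0$ for all $j\ne0$. In this case the invariants $\gamma_\pm$ of $(\mathcal E,\varphi)$ satisfy $\gamma_-=\gamma$ if $\mathcal E^1\ne0$, and $\gamma_+=\gamma$ if $\mathcal E^0\ne\mathcal E$.*

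*Proof.* For $j\neq0$, the summand $\mathrm{gr}^j$ is both a quotient of the limit and a subsheaf of its kernel. Together with openness, this proves necessity.

Conversely, the conditions give $\Pi_\gamma(\mathcal E^j)=0$ for $j\ge1$, and $\Pi_\gamma(\mathcal E/\mathcal E^j)=0$ for $j\le0$. This implies the last assertion. For $\mathcal E^{j+1}\subset\mathcal F\subset\mathcal E^j$ we get
$$\Pi_\gamma(\mathcal F/\mathcal E^{j+1})=\Pi_\gamma(\mathcal F)\le0\qquad\text{if }j\ge0\text{ and }\mathcal F\subset\ker\varphi,$$
$$\Pi_\gamma(\mathcal E^j/\mathcal F)=\Pi_\gamma(\mathcal E/\mathcal F)\ge0\qquad\text{if }j\le0 .$$
For $j\ne0$, conditions (S1) and (S2) on $\mathrm{gr}^j$ are equivalent, because $\Pi_\gamma(\mathrm{gr}^j)=0$. So each summand satisfies both conditions, and hence so does the sum. ∎

### 2.3. The moduli space for a fixed parameter

Fix $\gamma\in\mathfrak G$, and put $\theta_i=\lambda_i/\gamma(i)$ for large $i$.

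**Lemma 2.3.1.** *For all large $m$, every $\gamma$-semistable pair satisfies*

- (a) $h^0(\mathcal F(m))\le r(\mathcal F)\gamma(m)$ *for $\mathcal F\subset\ker\varphi$;*
- (b) $P(m)-h^0(\mathcal F(m))\ge r(\mathcal E/\mathcal F)\gamma(m)$ *for $\mathcal F\subset\mathcal E$.*

*If equality holds, then $\mathcal F$ is $m$-regular, and $\Pi_\gamma(\mathcal F)=0$ in case* (a), *while $\Pi_\gamma(\mathcal E/\mathcal F)=0$ in case* (b).

*Proof.* First let $\mathcal F$ be saturated in $\ker\varphi$, respectively in $\mathcal E$. Let $\mathcal T$ be its largest subsheaf of dimension less than $d$. It is zero in case (a), and it is the corresponding subsheaf of $\mathcal E$ in case (b). Thus $h^0(\mathcal T(m))=O(m^{d-1})$ uniformly.

Suppose that $r(\mathcal F)>0$. Let $\mu$ be the slope of $\mathcal F/\mathcal T$, and let $\mu_0$ be an upper bound for the slopes of the subsheaves of all such $\mathcal F/\mathcal T$. The Le Potier–Simpson estimate, proved in any characteristic in [La2, Theorem 3.3], gives a uniform constant $C$ with
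$$d!\,h^0\big((\mathcal F/\mathcal T)(m)\big)\le\big(r(\mathcal F)-1\big)[m+\mu_0+C]_+^d+[m+\mu+C]_+^d .$$
So if $\mu$ is below a suitable constant, then $h^0(\mathcal F(m))<r(\mathcal F)\gamma(m)$ for all large $m$. Since $P\ge r\gamma$, the required inequality is then strict.

The remaining saturated subsheaves are bounded by Grothendieck's lemma [HL2, Lemma 1.7.9]. For large $m$ they are $m$-regular, and each of the finitely many polynomials $\Pi_\gamma(\mathcal F)$ and $\Pi_\gamma(\mathcal E/\mathcal F)$ has the same sign as its value at $m$. For them the lemma follows from (S1) and (S2).

For arbitrary $\mathcal F$, pass to its saturation $\mathcal F'$. Equality for $\mathcal F$ forces equality for $\mathcal F'$ and $H^0(\mathcal F(m))=H^0(\mathcal F'(m))$. Then $\mathcal F'(m)$ is globally generated, so $\mathcal F=\mathcal F'$. ∎

**Proposition 2.3.2.** *The stack $\mathcal X(\gamma)$ has a quasi-projective moduli space $M(\gamma)$. For all large $m$ and all $\ell\gg m$, the bundle $\theta_\ell-\theta_m$ descends to an ample $\mathbb Q$-line bundle on it.*

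*Proof.* Put $H=H^0(\mathbb P^\nu_S,\mathcal O(\ell-m))$. For large $m$, the module $H^0(\mathcal E_0(m))$ is locally free and commutes with base change. Let $\mathcal R$ be the stack of data
$$\alpha\colon V\otimes H\to W,\qquad\beta\colon V\to H^0(\mathcal E_0(m)),$$
where $V$ and $W$ have ranks $P(m)$ and $P(\ell)$. It is the quotient of an affine scheme by a product of two general linear groups, so it has an affine moduli space.

Setting $V=H^0(\mathcal E(m))$ and $W=H^0(\mathcal E(\ell))$ defines an immersion $\mathcal X(\gamma)\to\mathcal R$ for $\ell\gg m\gg0$. Indeed, the surjections $\alpha$ give a Grassmannian, which contains the Quot scheme of $V\otimes\mathcal O_X(-m)$ as a closed subscheme. That $\beta$ induces a map on the quotient sheaf is a closed condition. Semistability and bijectivity of $V\to H^0(\mathcal E(m))$ are open conditions.

The bundle $\vartheta=\det W/\gamma(\ell)-\det V/\gamma(m)$ restricts to $\theta_\ell-\theta_m$. A degeneration in $\mathcal R$ is a filtration $(V^j,W^j)$ with $\alpha(V^j\otimes H)\subset W^j$ and $\beta(V^1)=0$. Its $\vartheta$-weight is
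$$\sum_{j\ge1}\left(\frac{\dim W^j}{\gamma(\ell)}-\frac{\dim V^j}{\gamma(m)}\right)+\sum_{j\le0}\left(\frac{\dim V/V^j}{\gamma(m)}-\frac{\dim W/W^j}{\gamma(\ell)}\right).$$

Consider such a degeneration of a point of $\mathcal X(\gamma)$, and let $\mathcal F^j\subset\mathcal E$ be generated by $V^j$. Then $\mathcal F^1\subset\ker\varphi$. For fixed $m$, the subsheaves generated by subspaces of $V$ are bounded. So for $\ell\gg m$, the space $W^j$ contains $H^0(\mathcal F^j(\ell))$, which has dimension $P_{\mathcal F^j}(\ell)$. The $j$-th term of the weight is therefore at least
$$\frac{P_{\mathcal F^j}(\ell)}{\gamma(\ell)}-\frac{h^0(\mathcal F^j(m))}{\gamma(m)}\quad(j\ge1),\qquad \frac{P(m)-h^0(\mathcal F^j(m))}{\gamma(m)}-\frac{P_{\mathcal E/\mathcal F^j}(\ell)}{\gamma(\ell)}\quad(j\le0).$$

Only finitely many functions of $\ell$ occur here, and $P_{\mathcal F}(\ell)/\gamma(\ell)$ tends to $r(\mathcal F)$. For large $\ell$, the lower bound is thus positive if the inequality in Lemma 2.3.1 is strict, and zero otherwise. Hence $\mathcal X(\gamma)$ lies in the $\vartheta$-semistable locus $\mathcal R^{ss}$.

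If the weight is zero, then all $\mathcal F^j$ are equality cases of Lemma 2.3.1, and $V^j=H^0(\mathcal F^j(m))$, $W^j=H^0(\mathcal F^j(\ell))$. As the $\mathcal F^j$ are $m$-regular, the limit is the image of the graded pair of $(\mathcal F^j)$. This pair lies in $\mathcal X(\gamma)$ by Lemma 2.2.2.

Let $\mathcal C$ be the schematic closure of $\mathcal X(\gamma)$ in $\mathcal R^{ss}$. By Lemma 1.1.1 and (M2), it has a quasi-projective moduli space on which $\vartheta$ is ample. All degenerations in $\mathcal C$ have weight zero. By (M3), the open substack $\mathcal X(\gamma)\subset\mathcal C$ contains the closed point of each fibre it meets, and hence the whole fibre. So it is the preimage of an open subscheme, which is $M(\gamma)$. ∎

### 2.4. Proof of Theorem 2.1.2

Choose $m$ so large that the following conditions hold.

- The map $\gamma\mapsto\gamma(m)$ is positive and strictly increasing on $\Gamma$.
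- Proposition 2.3.2 holds from $m$ onwards for all $\gamma\in\Gamma$.
- The bundle $-\lambda_m$ is ample on $\mathfrak Q$.

The last condition can be met because, up to a bundle from $S$, $-\lambda_m$ is Grothendieck's polarization $\det H^0((\mathcal E_0/\mathcal E)(m))$.

Choose a morphism $g\colon\mathcal X\to B$ to a projective $S$-scheme from which both $\Lambda_{d+1}$ and $\Lambda_d-qN$ are pulled back. For an ample bundle $A$ on $B$, to be fixed later, and for $c\in\mathbb Q$, put
$$L[c]=c\,qN-\lambda_m+g^*A .$$

*The variation of stability.* We claim that a pair is $L[c]$-semistable in $\mathcal X$ if and only if
$$\gamma_-(m)\le c\le\gamma_+(m).\tag{3}$$
Here $\gamma_-(m)=-\infty$ for an injective pair.

Let $f$ be a degeneration in $\mathcal X$. Its limit is $\gamma$-semistable for some $\gamma$. By (2) and Lemma 2.2.2,
$$w(f,L[c])=\sum_j j\,r(\mathrm{gr}^j)\,\big(c-\gamma(m)\big).$$
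If a term with $j>0$ occurs, then $\gamma=\gamma_-$. If a term with $j<0$ occurs, then $\gamma=\gamma_+$. So (3) makes every term non-negative.

Conversely, place a subsheaf of $\ker\varphi$ attaining $\gamma_-$ in degree $1$, or a quotient attaining $\gamma_+$ in degree $-1$, and place the rest in degree $0$. By Lemma 2.2.2, these degenerations lie in $\mathcal X$. Their weights give the two inequalities in (3).

Fix a rational number $c_1>P(m)/r$, and identify $\Delta$ with $[0,1]$. Put
$$N_0=\mathcal O,\qquad N_1=N,\qquad L=\frac{L[0]}{qc_1},\qquad\text{so that}\qquad L_t=\frac{L[tc_1]}{qc_1}.$$
By (3), the $\mathcal X_t$ are exactly the stacks $\mathcal X(\gamma)$, in the same order, with $\mathcal X_0=\mathfrak Q$ and $\mathcal X_1=\emptyset$. By Proposition 2.3.2, we have a linear variation of stability.

Since $\mathcal X_1$ is empty, $\varepsilon_0$ does not vanish on $\mathcal P^{ss}$. Putting $\varepsilon=\varepsilon_1/\varepsilon_0$ identifies $\mathcal P^{ss}$ with the stack of semistable oriented pairs. So $M$ exists by Theorem 1.3.1 i). Assertion iii) follows from (3) and Lemma 1.3.2 ii). In particular, $F_0=\mathfrak Q$, and every other non-empty $F_t$ lies in $M(\gamma)$ for some $\gamma\in\Gamma$ with $\gamma(m)=tc_1$.

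*Properness.* We show by induction on $r$, for all $P$ of degree $d$, that $M$ and all $M(\gamma)$ are proper. By Theorem 1.3.1 ii), it suffices to treat the $F_t$. They are quasi-projective, and $F_0$ is projective.

Let $t>0$. After an extension, a $K$-point of $F_t$ is represented by a pair with $\gamma_-=\gamma_+=\gamma$. By Lemma 2.2.2, it is also represented by a direct sum
$$(\mathcal F,0)\oplus(\mathcal E',\varphi),$$
where $\mathcal F\ne0$ is semistable with reduced Hilbert polynomial $\gamma$, and $(\mathcal E',\varphi)$ satisfies (S1) and (S2).

After a further extension, both summands extend over $R$ with the same properties. For $\mathcal F$, this follows from (M4) and the projectivity of the moduli space of semistable sheaves [La2, Theorem 4.1]. For $(\mathcal E',\varphi)$, it follows from (M4) and induction if $r(\mathcal E')>0$. If $r(\mathcal E')=0$, then $\varphi$ is injective on $\mathcal E'$ by (S1), and we use the properness of the Quot scheme. The direct sum gives the required $R$-point of $F_t$.

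*Ampleness.* The bundle $L[0]$ is ample on $F_0=\mathfrak Q$. Now let $\gamma\in\Gamma$. The morphism $g$ factors through the projective scheme $M(\gamma)$. We pass to a limit of polarizations; compare [HL2, §8.1].

Fix $\ell\gg m$. By Proposition 2.3.2, $\theta_\ell-\theta_m$ is ample on $M(\gamma)$, and so is $\theta_{\ell'}-\theta_\ell$ for all $\ell'\gg\ell$. The rational combinations of the $\Lambda_a$ which descend to $M(\gamma)$ form a linear subspace of $\mathbb Q^{d+2}$ containing $\Lambda_{d+1}$. Modulo $\Lambda_{d+1}$, the combination $\theta_{\ell'}$ tends to $\Lambda_d$ as $\ell'\to\infty$.

Hence $\Lambda_d-\theta_\ell$ descends, and it is nef on the geometric fibres of $M(\gamma)\to B$. Thus
$$\Lambda_d-\theta_m=(\Lambda_d-\theta_\ell)+(\theta_\ell-\theta_m)$$
is ample relative to $B$. The bundle $L[\gamma(m)]$ differs from $\gamma(m)(\Lambda_d-\theta_m)+g^*A$ by a bundle from $B$ which does not depend on $A$. So it is ample once $A$ is sufficiently ample. Since $\Gamma$ is finite, one $A$ works for all $\gamma\in\Gamma$.

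Condition (c) of Theorem 1.3.1 iii) now holds. Therefore $M$ is projective, and its GIT quotients are the $M(\gamma)$. ∎
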